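\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\opt}{opt}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\title{An FPTAS for the Threshold Problem in\\ Discounted Markov Decision Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a finite Markov decision process, a discount factor $\lambda$ and a threshold $t$, the threshold problem asks for the largest probability $U$ with which a strategy can make the discounted sum of the rewards at least $t$.

We give a deterministic algorithm that computes $U$ to within $\eps\min\{U,1-U\}+\delta$ in time polynomial in the input length, $1/\eps$ and $\log(1/\delta)$. The threshold is not relaxed, rewards may have either sign, and all numbers, including $\lambda$, are written in binary. The algorithm also constructs a strategy of the same accuracy.

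The previous algorithms for Markov decision processes [FSTTCS 2013, FMSD 2017] take exponential time and relax the threshold, which can change the probability from $0$ to $1$. Approximation at the given threshold was recently shown to be possible for Markov chains [arXiv 2026]. For Markov decision processes, to our knowledge, no such algorithm was known with any running time.
\end{abstract}

\section{Introduction}\label{sec:intro}

A Markov decision process (MDP) has finitely many states, each with finitely many actions. An action determines a finitely supported distribution of a reward and a next state. Given an initial state, a discount factor $\lambda\in(0,1)$ and a threshold $t$, the \emph{threshold problem} asks for
\[
U=\sup_\sigma \Pr\nolimits^\sigma[D\ge t],\qquad\text{where } D=\sum_{i\ge0}\lambda^i r_i .
\]
Here $r_i$ is the reward of step $i$, and $\sigma$ ranges over all history-dependent randomized strategies. All input numbers are rationals written in binary.

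The expectation of $D$ can be maximized by a small linear program, but it says little about the risk of missing a target. The threshold problem measures this risk directly. Its inverse is the optimal value-at-risk, and it is equivalent to minimizing the probability of bankruptcy for an investor who earns and pays interest~\cite{BCFNS}.

\paragraph{Approximating with a relaxed threshold.}
The problem goes back to Chung and Sobel~\cite{CS}, White~\cite{White}, and Wu and Lin~\cite{WL}, who studied its optimality equations and optimal policies. Xu and Mannor~\cite{XM} showed that maximizing the probability of meeting a reward target is NP-hard. Br\'azdil et al.~\cite{BCFNS} gave an algorithm that, given $\gamma>0$, returns a number between the optimal probabilities for the thresholds $t$ and $t-\gamma$. Its running time is polynomial in $1/\gamma$, in $1/(1-\lambda)$ and in the magnitude of the rewards, and hence exponential in the input length. Randour, Raskin and Sankur~\cite{RRS} gave a pseudo-polynomial algorithm for a similar gap problem, which allows several constraints.

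\paragraph{Approximating at the given threshold.}
These algorithms do not approximate $U$. The optimal probability is a discontinuous function of $t$, so the upper and lower bounds need not meet as $\gamma\to0$. The obstacle is the set of plays with $D=t$, and deciding whether such a play exists contains the target discounted-sum problem of Boker, Henzinger and Otop~\cite{BHO}.

Recently, Bertrand et al.~\cite{BGRRV} overcame this obstacle for Markov chains, that is, for one action per state. They compute $\Pr[D=t]$ in pseudo-polynomial time and use it as a stopping criterion for unfolding the chain. They note that~\cite{White,WL} had left the algorithmic problem open even for Markov chains, and describe their result as a partial answer.

\paragraph{Our results.}
We solve the approximation problem for all MDPs, in fully polynomial time. Let $L$ be the input length, and let $\eps,\delta\in(0,1/2]$ be accuracy parameters, which we may take to be powers of two.

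\begin{theorem}\label{thm:value}
There is a deterministic algorithm, running in time polynomial in $L$, $1/\eps$ and $\log(1/\delta)$, that outputs a rational $\hat U$ with
\[
U\le \hat U\le U+\eps\min\{U,1-U\}+\delta .
\]
\end{theorem}

\begin{theorem}\label{thm:strategy}
In deterministic time polynomial in $L$, $1/\eps$ and $\log(1/\delta)$ one can construct a randomized strategy $\sigma$ with
\[
\Pr\nolimits^\sigma[D\ge t]\ge U-\eps\min\{U,1-U\}-\delta .
\]
The strategy uses polynomially many bits of memory, polynomial time per step, and coins of rational bias.
\end{theorem}

Both theorems also hold for the event $D>t$, and therefore, by negating the rewards and the threshold, for minimal probabilities. The proofs cover a more general model, which includes ruin problems with interest.

The error is relative for both the success probability and the failure probability, as long as they are at least $\delta/\eps$. An additive term is needed for an output written in binary, because $U$ can be positive and doubly exponentially small. This happens for fair $0/1$ rewards with $\lambda=1-2^{-k}$ and $t=\frac34 2^k$. Also, the dependence on $1/\eps$ cannot be made polylogarithmic unless $\mathrm{FP}=\#\mathrm{P}$. Indeed, if $r_i$ is $0$ or $-w_i\lambda^{-i}$ with equal probability for $i<k$, and $0$ afterwards, then $2^kU$ counts the solutions of a knapsack instance with weights $w_i$ and capacity $-t$.

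We store monotone functions by rounding their values to a short, roughly geometric sequence. This is the technique of $K$-approximation sets of Halman et al.~\cite{HKMOS,HKLOS}, and our rounding step is a variant of the sparsification of Gawrychowski, Markin and Weimann~\cite{GMW}. Rounding after every step of value iteration would be too slow, since the number of steps can be exponential. We therefore iterate over the \emph{bits of precision of the threshold}. An approximation with gap $h$ is already accurate except on a few intervals of length $h$. On these intervals, convolving the value function with a narrow one-sided kernel preserves the Bellman inequalities and makes it exponentially close to a piecewise polynomial. Linear programming can then halve the gap, at a loss that does not depend on the horizon.

Two ingredients of this step have a history of their own. Linear programs over polynomial approximations of a value function were introduced by Schweitzer and Seidmann~\cite{SS} (see also~\cite{FV}). Averaging shifted solutions of a convex Bellman inequality is a device of Krylov~\cite{Krylov} from the analysis of finite-difference schemes.

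Section~\ref{sec:apx} defines the model and our notion of approximation. Section~\ref{sec:halve} shows how to halve the gap. Section~\ref{sec:exact} shows that, after polynomially many halvings, the remaining uncertainty is confined to a small finite MDP, which proves Theorem~\ref{thm:value}. Section~\ref{sec:strategy} derives Theorem~\ref{thm:strategy} from the dual linear programs.

\section{Approximation of a Value Function}\label{sec:apx}

As in~\cite{White,BCFNS}, we make the distance to the threshold a part of the state.

\begin{definition}[wealth process]
A \emph{wealth process} has a set $S$ of $n$ states, and a finite nonempty set $A(s)$ of actions for every $s\in S$. An action $\alpha$ is a finite set of outcomes. An outcome $o\in\alpha$ has a probability $p_o$, a next state $s_o$, and a map $f_o(x)=a_ox+b_o$ with $a_o>1$. All numbers are rational, and $\sum_{o\in\alpha}p_o=1$.
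\end{definition}

A \emph{configuration} is a pair $(s,x)\in S\times\R$, where $x$ is called the wealth. Outcome $o$ moves it to $(s_o,f_o(x))$. Plays are infinite. A play is \emph{won} if its first wealth outside $[0,1]$ is above $1$, \emph{lost} if that wealth is below $0$, and \emph{tied} if the wealth never leaves $[0,1]$.

A strategy chooses actions based on the previous states, actions and outcomes, so the same strategy can be run from any initial wealth. Let $W_\sigma(s,x)$ be the probability that $\sigma$ wins from $(s,x)$, and let $V=\sup_\sigma W_\sigma$. Let $V^+(s,x)$ be the supremum of the probability of winning or tying.

To express the threshold problem, put $B=(1+\max|r|)/(1-\lambda)$, where $r$ ranges over all rewards. Let $y_0=-t$ and $y_{i+1}=(y_i+r_i)/\lambda$. Then
\[
D-t=\lambda^i\Big(y_i+\sum_{j\ge0}\lambda^jr_{i+j}\Big),
\]
and the sum on the right has absolute value at most $B$. Hence $D>t$ if some $y_i>B$, and $D<t$ if some $y_i<-B$. If neither happens then $D=t$. So $x_i=(y_i+B)/(2B)$ is a wealth process in which $V^+$ is the optimal probability of $D\ge t$, and $V$ is that of $D>t$.

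From now on the input is any wealth process with a rational initial configuration $(s_0,x_0)$, and $L$ is its length. In particular, $a=\min_o a_o$ is at least $1+2^{-L}$.

For a function $u:S\times\R\to\R$ define
\[
P_\alpha u(x)=\sum_{o\in\alpha}p_o\,u(s_o,f_o(x)),\qquad
(Tu)(s,x)=\begin{cases}
0 & x<0,\\
\max_{\alpha\in A(s)}P_\alpha u(x) & 0\le x\le1,\\
1 & x>1.
\end{cases}
\]
Let $V_0$ and $V_0^+$ be the indicators of $x>1$ and of $x\ge0$, and let $V_j=T^jV_0$ and $V_j^+=T^jV_0^+$. By backward induction, $V_j$ is the optimal probability of winning within $j$ steps, and $V_j^+$ is that of not losing within $j$ steps. Thus $V_j\le V\le V^+\le V_j^+$. Exchanging the suprema over $j$ and $\sigma$ shows that $V_j$ increases to $V$. Since $T$ involves only finite sums and maxima, $TV=V$.

\begin{lemma}[properties of the value]\label{lem:basic}
For every state $s$ the following hold.
\begin{description}
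\item[Monotonicity:] $W_\sigma(s,x)$, $V_j(s,x)$, $V(s,x)$ and $V^+(s,x)$ are nondecreasing in $x$.
\item[Horizon:] If $a^j\gamma>1$, then $V^+(s,x-\gamma)\le V_j(s,x)$ for all $x$.
\item[Shifting:] If $x\in[0,1]$, $c\ge0$ and $\alpha\in A(s)$, then $V(s,x+c)\ge\sum_{o\in\alpha}p_oV(s_o,f_o(x)+c)$.
\end{description}
\end{lemma}

\begin{proof}
\emph{Monotonicity.} Fix a sequence of outcomes. Raising the initial wealth raises every later wealth. A play that was won within $j$ steps is still won within $j$ steps, and a play that was not lost is still not lost.

\emph{Horizon.} We prove $V_j^+(s,x-\gamma)\le V_j(s,x)$ by induction on $j$, for all $s$, $x$ and $\gamma>a^{-j}$. If $x-\gamma<0$ the left side is $0$, and if $x>1$ the right side is $1$. For $j=0$ one of these cases applies. Otherwise both wealths are in $[0,1]$. We have $f_o(x-\gamma)=f_o(x)-a_o\gamma$ and $a^{j-1}a_o\gamma>1$, so the induction hypothesis applies to every outcome.

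\emph{Shifting.} If $x+c>1$ the left side is $1$. Otherwise it is at least $P_\alpha V(x+c)$. Now use monotonicity and $f_o(x+c)\ge f_o(x)+c$.
\end{proof}

We measure the error by a concave map, which lets us treat probabilities near $0$ and near $1$ together.

\begin{definition}[error map]
An \emph{error map} is a continuous, nondecreasing, concave function $\psi:[0,1]\to[0,1]$ with $\psi(v)\ge v$ for all $v$. For $0<\eta\le1/2$ let
\[
\phi_\eta(v)=\min\{1,\;v+\eta\mu(v)\},\qquad\text{where }\mu(v)=\delta+\min\{v,1-v\}.
\]
\end{definition}

The function $\phi_\eta$ is a minimum of three nondecreasing affine functions, and is an error map. A composition of error maps is again an error map.

\begin{lemma}\label{lem:error}
Let $\psi=\phi_{\eta_k}\circ\dots\circ\phi_{\eta_1}$, where $\prod_i(1+\eta_i)\le1+\eps$. If $p,v\in[0,1]$ and $p\le\psi(v)$, then $p\le v+\eps\mu(v)$ and $v\ge p-2\eps\mu(p)$.
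\end{lemma}

\begin{proof}
Let $v+e_i$ be the image of $v$ under the first $i$ maps. Since $\mu$ is $1$-Lipschitz, $e_i\le e_{i-1}+\eta_i(\mu(v)+e_{i-1})$. So $\mu(v)+e_i$ grows by a factor of at most $1+\eta_i$ in step $i$, and $e_k\le\eps\mu(v)$. This is the first bound. If $v<p$, it gives $p-v\le\eps\mu(p)+\eps(p-v)$, and the second bound follows from $\eps\le1/2$.
\end{proof}

\begin{definition}[$(\psi,h)$-approximation]
A \emph{staircase} is a function $F:S\times\R\to[0,1]$ such that every $F(s,\cdot)$ is a nondecreasing, left-continuous function with finitely many values, equal to $0$ for $x\le0$ and to $1$ for $x>1$. Given an error map $\psi$ and a \emph{gap} $h>0$, a staircase $F$ is a \emph{$(\psi,h)$-approximation} if for all $(s,x)$,
\[
V^+(s,x-h)\le F(s,x)\le\psi(V(s,x)).
\]
\end{definition}

A \emph{jump} of $F(s,\cdot)$ is a point of discontinuity, and a \emph{step} is a maximal interval on which it is constant. We store a staircase as sorted lists of its jumps and values.

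\paragraph{Sparsification.}
Given $\eta$, define the \emph{levels} $\ell_0=0$ and $\ell_{i+1}=\phi_\eta(\ell_i)$, and let $m_\eta$ be the first index at which the level is $1$. While $\ell_i<1/2$, the quantity $\delta+\ell_i$ is multiplied by $1+\eta$ in each step. Afterwards $\delta+1-\ell_i$ is multiplied by $1-\eta$ in each step but the last. Hence $m_\eta=O(\eta^{-1}\log\delta^{-1})$. Every level is obtained by at most $m_\eta$ affine maps with small rational coefficients, so it has polynomial length.

To \emph{sparsify} a staircase, we round each of its values up to the nearest level. If $\ell_i<v\le\ell_{i+1}$, then $\ell_{i+1}=\phi_\eta(\ell_i)\le\phi_\eta(v)$. Sparsification therefore turns a $(\psi,h)$-approximation into a $(\phi_\eta\circ\psi,h)$-approximation. The result has at most $m_\eta$ jumps per state, and no new jumps.

\paragraph{Critical configurations.}
Given a $(\psi,h)$-approximation $F$, call $(s,x)$ \emph{critical} if $x\in[0,1]$ and $x\in(z-h,z]$ for some jump $z$ of $F(s,\cdot)$. The gap matters only at these configurations.

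\begin{lemma}\label{lem:flat}
If $(s,x)$ is not critical, then $V^+(s,x)\le F(s,x)\le\psi(V(s,x))$.
\end{lemma}

\begin{proof}
For $x\notin[0,1]$ we have $F(s,x)=V(s,x)=V^+(s,x)$. Otherwise there is no jump in $[x,x+h)$, so $F(s,x)=F(s,x+h)\ge V^+(s,x)$. The upper bound is part of the definition.
\end{proof}

\section{The Algorithm for Halving the Gap}\label{sec:halve}

Fix $\eta$, the reciprocal of an integer, and write $\phi=\phi_\eta$ and $m=m_\eta$. Call a $(\psi,h)$-approximation \emph{sparse} if its values are levels and its jumps are multiples of $h/4$. The goal of this section is the following lemma.

\begin{lemma}\label{lem:halve}
Let $h\le2$ be a power of two. From a sparse $(\psi,h)$-approximation $F$ one can compute a sparse $(\phi\circ\phi\circ\psi,\,h/2)$-approximation in time polynomial in $L$, $1/\eta$, $\log(1/\delta)$ and $\log(4/h)$.
\end{lemma}

We use the parameters
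\[
\gamma=\frac h8,\quad H=\frac{2^L}{\gamma},\quad \tau=\frac{\eta\delta}{3H+4},\quad
d=\min\Big\{k\ge1:\frac{2^k}{k!}\le\tau\Big\},\quad w=\frac\gamma d,\quad \rho=\frac{w\tau}{d^2}.
\]
Bernoulli's inequality gives $a^H\gamma>1$. The horizon $H$ is exponential, but $d=O(\log\tau^{-1})$ is polynomial. The numbers $H$, $1/\gamma$, $\gamma/w$ and $w/\rho$ are integers.

Let $\xi$ be the sum of $d$ independent random variables, each uniform on $[0,w]$. Then $0\le\xi\le\gamma$. The algorithm relies on the fact that adding $\xi$ makes every bounded function locally almost a polynomial.

\begin{lemma}[smoothing]\label{lem:smooth}
Let $g:\R\to[0,1]$ be measurable and let $\hat g(x)=\E\,g(x+\xi)$. For every $x\in\R$ there are $c_0,\dots,c_{d-1}\in[-2,2]$ such that
\[
\Big|\hat g(x+wy)-\sum_{k<d}c_ky^k\Big|\le\tau\qquad\text{for all }y\in[0,1].
\]
\end{lemma}

\begin{proof}
Rescale so that $w=1$. Put $Mg(x)=\int_0^1g(x+y)\,dy$ and $\Delta g(x)=g(x+1)-g(x)$, so that $\hat g=M^dg$. The function $Mg$ is $1$-Lipschitz, and $(Mq)'=\Delta q$ for continuous $q$. For $k<d$ we thus have $\hat g^{(k)}=\Delta^kM^{d-k}g$, which is at most $2^k$ in absolute value. Moreover, $\hat g^{(d-1)}$ is $2^{d-1}$-Lipschitz. The Taylor polynomial of degree $d-1$ at $x$ therefore has coefficients bounded by $2^k/k!\le2$, and its error on $[0,1]$ is at most $2^{d-1}/d!\le\tau$.
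\end{proof}

\paragraph{The algorithm.}
A \emph{cell} is a nonempty set of the form $C=\{s\}\times\big((x_C,x_C+w]\cap[0,1]\big)$ with $x_C\in w\Z$. The set $R$ of critical configurations is a union of at most $8dnm$ cells. For every cell $C\subseteq R$ we introduce variables $c_{C,0},\dots,c_{C,d-1}\in[-2,2]$. They describe a \emph{candidate function}
\[
u(s,x)=\begin{cases}
\sum_{k<d}c_{C,k}\big(\frac{x-x_C}{w}\big)^k & (s,x)\in C\subseteq R,\\[2pt]
F(s,x) & (s,x)\notin R.
\end{cases}
\]
Let $\bot$ be a dummy action with no outcomes, so that $P_\bot u=0$. We impose the constraints
\begin{equation}\label{eq:lp}
u(s,x)\ge P_\alpha u(x)-2\tau\qquad\text{for all }(s,x)\in R\text{ with }x\in\rho\Z,\text{ and all }\alpha\in A(s)\cup\{\bot\}.
\end{equation}
They are linear inequalities in the variables. The algorithm has three steps.

\begin{enumerate}
\item For every $(s,z)\in R$ with $z\in\gamma\Z$, compute the minimum $\opt(s,z)$ of $u(s,z)$ over the candidate functions that satisfy~\eqref{eq:lp}. Put
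\[
v(s,z)=\min\{1,\;\opt(s,z)+3(H+1)\tau\}.
\]
For $(s,z)\notin R$ with $z\in\gamma\Z$, let $v(s,z)=F(s,z)$.
\item Let $G(s,x)=\max\{v(s,z): z\in\gamma\Z,\ z+\gamma<x\}$ for $x\le1$, and $G(s,x)=1$ for $x>1$.
\item Sparsify $G$ with parameter $\eta$ and return the result.
\end{enumerate}

\paragraph{Correctness.}
We first bound the optimum of the linear program from both sides.

\begin{lemma}\label{lem:lp}
The constraints~\eqref{eq:lp} are feasible, and for every $(s,z)\in R$ with $z\in\gamma\Z$,
\[
V^+(s,z-\gamma)-3(H+1)\tau\;\le\;\opt(s,z)\;\le\;\psi(V(s,z+\gamma))+\tau .
\]
\end{lemma}

\begin{proof}
For feasibility and the upper bound, let $\hat g(s,x)=\E\,\psi(V(s,x+\xi))$. Let $x\in[0,1]$ and $\alpha\in A(s)$. By the shifting property, and because $\psi$ is nondecreasing and concave,
\[
\psi(V(s,x+\xi))\ge\sum_{o\in\alpha}p_o\,\psi\big(V(s_o,f_o(x)+\xi)\big).
\]
Taking expectations gives $\hat g(s,x)\ge P_\alpha\hat g(x)$. This holds for $\alpha=\bot$ as well. Since $\xi\ge0$, we also have $\hat g\ge\psi\circ V\ge F$ everywhere.

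Applying Lemma~\ref{lem:smooth} in every cell gives a candidate function $u$ with $|u-\hat g|\le\tau$ on $R$. Outside $R$ we have $u=F\le\hat g$. So for $(s,x)\in R$,
\[
u(s,x)\ge\hat g(s,x)-\tau\ge P_\alpha\hat g(x)-\tau\ge P_\alpha u(x)-2\tau .
\]
Thus $u$ is feasible. As $\xi\le\gamma$, it satisfies $u(s,z)\le\hat g(s,z)+\tau\le\psi(V(s,z+\gamma))+\tau$.

For the lower bound, let $u$ be any feasible candidate function. For $(s,x)\in R$, let $\bar x$ be $x$ rounded up to a multiple of $\rho$. Then $(s,\bar x)$ is in the same cell as $(s,x)$. The polynomial of a cell has slope at most $\sum_{k<d}2k/w\le d^2/w$ in absolute value on that cell, so $u(s,x)\ge u(s,\bar x)-\tau$. Together with~\eqref{eq:lp},
\begin{equation}\label{eq:offgrid}
u(s,x)\ge P_\alpha u(\bar x)-3\tau\qquad\text{for all }\alpha\in A(s)\cup\{\bot\}.
\end{equation}

We claim that $u\ge V_j-3(j+1)\tau$ everywhere, for all $j\ge0$. Outside $R$ this follows from Lemma~\ref{lem:flat}. On $R$ we use induction. For $j=0$ we have $V_0=0$ on $R$, and the claim is~\eqref{eq:offgrid} with $\alpha=\bot$. If the claim holds for $j$, then~\eqref{eq:offgrid} and monotonicity give
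\[
u(s,x)\ge V_{j+1}(s,\bar x)-3(j+2)\tau\ge V_{j+1}(s,x)-3(j+2)\tau .
\]
Finally take $j=H$, and use $V_H(s,z)\ge V^+(s,z-\gamma)$ from Lemma~\ref{lem:basic}.
\end{proof}

We have $(3H+4)\tau=\eta\delta$ and $\phi(p)\ge\min\{1,p+\eta\delta\}$. Lemma~\ref{lem:lp} inside $R$, and Lemma~\ref{lem:flat} outside $R$, therefore give
\begin{equation}\label{eq:v}
V^+(s,z-\gamma)\le v(s,z)\le\phi\big(\psi(V(s,z+\gamma))\big)\qquad\text{for all }z\in\gamma\Z .
\end{equation}
Since $v(s,z)=0$ for $z<0$, the function $G$ is a staircase. Its jumps are multiples of $\gamma=(h/2)/4$.

Let $x\le1$. Every $z$ in the definition of $G(s,x)$ has $z+\gamma<x$, and the largest one has $z\ge x-2\gamma$. By~\eqref{eq:v},
\[
V^+(s,x-3\gamma)\le G(s,x)\le\phi(\psi(V(s,x))).
\]
These inequalities are trivial for $x>1$. As $3\gamma\le h/2$, the staircase $G$ is a $(\phi\circ\psi,h/2)$-approximation. The output is then a sparse $(\phi\circ\phi\circ\psi,h/2)$-approximation.

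\paragraph{Time complexity.}
There are at most $8nm$ linear programs, each with at most $8d^2nm$ variables. They have exponentially many constraints, but every constraint has polynomial length. We use the following result of Gr\"otschel, Lov\'asz and Schrijver~\cite[Sections 6.4 and 6.5]{GLS}. Suppose that a nonempty polytope is defined by inequalities of polynomial length, and that one can find in polynomial time an inequality violated by a given rational point, if there is one. Then a linear function can be minimized over the polytope exactly in polynomial time. One can also find an optimal dual solution supported on polynomially many of the inequalities.

It remains to find a violated constraint, given rational values of the variables. The bounds $|c_{C,k}|\le2$ are checked directly. Fix a cell and an action $\alpha$. Each function $u(s_o,\cdot)$ consists of polynomially many polynomial pieces, and each $f_o$ is affine. So the grid points $x=i\rho$ of the cell split into polynomially many ranges of consecutive integers $i$, on each of which $u(s,x)-P_\alpha u(x)$ is one explicit polynomial in $i$ of degree less than $d$. A nonconstant polynomial attains its minimum over a range of integers at an end of the range, or within distance $1$ of a real root of its derivative. These integers can be found in polynomial time by bisection with Sturm sequences, and we check all of them.

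Finally, $v(s,\cdot)$ differs from $F(s,\cdot)$ at no more than $8m$ points of $\gamma\Z$. So $G$ has $O(m)$ jumps per state, and is computed by a scan of the sorted lists. This proves Lemma~\ref{lem:halve}.

\section{The Algorithm for the Exact Threshold}\label{sec:exact}

Making the gap small does not by itself give the value, because $(s_0,x_0)$ may be critical for every gap. However, the number of critical intervals can be bounded independently of the gap, and a short interval contains at most one rational of a given small denominator. We use this to show that only few critical configurations can be reached without passing through a non-critical one.

Let $U=V^+(s_0,x_0)$ and $\theta=1$ if ties count as successes. Otherwise let $U=V(s_0,x_0)$ and $\theta=0$.

\paragraph{The algorithm.}
Set
\[
N=n\,m_{\eps/3},\qquad K=L(N+1)+1,\qquad \eta=\frac{\eps}{6K}.
\]
\begin{enumerate}
\item Start from $V_0$, which is a sparse $(\mathrm{id},2)$-approximation. Apply Lemma~\ref{lem:halve} $K$ times with parameter $\eta$, and then sparsify once with parameter $\eps/3$. The result $F$ has at most $N$ jumps over all states. It is a $(\psi,h)$-approximation with $h=2^{-L(N+1)}$ and $\psi=\phi_{\eps/3}\circ\phi_\eta^{2K}$, where the exponent denotes composition.
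\item If $(s_0,x_0)$ is not critical for $F$, return $\hat U=F(s_0,x_0)$.
\item Otherwise, find by breadth-first search the set $X$ of configurations reachable from $(s_0,x_0)$ by a path on which every configuration is critical. Form the MDP on $X$ in which the play stops on reaching a configuration $(s,x)\notin X$, with payoff $F(s,x)$. A play that stays in $X$ forever has payoff $\theta$. Return the optimal expected payoff $\hat U$ from $(s_0,x_0)$.
\end{enumerate}

\begin{lemma}\label{lem:few}
The set $X$ has at most $N$ elements, all reachable within $N$ steps.
\end{lemma}

\begin{proof}
Let $X_j$ be the set of configurations reachable by such a path in at most $j$ steps. Let $Q\le2^L$ be the product of the denominators of $x_0$ and of all $a_o$ and $b_o$. The wealth after $j$ steps is a multiple of $Q^{-(j+1)}$. So all wealths in $X_N$ are multiples of $Q^{-(N+1)}\ge h$. An interval $(z-h,z]$ contains at most one such multiple, and $F$ has at most $N$ jumps. Hence $|X_N|\le N$.

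Since $|X_0|=1$, the inclusions $X_0\subseteq\dots\subseteq X_N$ cannot all be strict. Once two consecutive sets are equal, all later ones are equal too. Thus $X=X_N$.
\end{proof}

\paragraph{Correctness.}
We show that $U\le\hat U\le\psi(U)$. In Step~2 this is Lemma~\ref{lem:flat}, so consider Step~3. A play that stays in $X$ forever is tied. Any other play leaves $X$ at a non-critical configuration $(s,x)$, where Lemma~\ref{lem:flat} applies, and all its earlier wealths are in $[0,1]$.

Under any strategy, the probability of success given the history up to this exit is at most $V^+(s,x)\le F(s,x)$. So the probability of success is at most the expected payoff, and $U\le\hat U$.

Conversely, follow an optimal strategy of the finite MDP. Let $Z=V(s,x)$ if the play exits at $(s,x)$, and $Z=\theta$ if it never exits. By continuing from the exits with nearly optimal strategies, we see that $\E Z\le U$. The payoff is always at most $\psi(Z)$. By Jensen's inequality, $\hat U\le\E\,\psi(Z)\le\psi(\E Z)\le\psi(U)$.

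Finally, $(1+\eps/3)(1+\eta)^{2K}\le e^{2\eps/3}\le1+\eps$. By Lemma~\ref{lem:error},
\[
\hat U\le U+\eps\mu(U)\le U+\eps\min\{U,1-U\}+\delta.
\]

\paragraph{Time complexity.}
We have $N=O(n\eps^{-1}\log\delta^{-1})$, so $K$, $1/\eta$ and $\log(1/h)$ are polynomial. Step~1 takes polynomial time by Lemma~\ref{lem:halve}. By Lemma~\ref{lem:few}, the MDP of Step~3 has polynomial size.

A payoff $p$ can be replaced by a move to a good sink with probability $p$ and to a bad sink otherwise. For $\theta=0$ we then maximize the probability of reaching the good sink, and for $\theta=1$ we minimize that of reaching the bad sink. Both problems are solvable in polynomial time, together with an optimal memoryless strategy~\cite[Section 10.6]{BK}. This proves Theorem~\ref{thm:value}.

\paragraph{Value-at-risk.}
Br\'azdil et al.~\cite{BCFNS} approximate the best threshold attainable with probability $p$ in exponential time, and show that polynomial time is impossible unless $\mathrm P=\mathrm{NP}$. The hardness disappears if $p$ may be slightly relaxed. Write $U(t)$ for the optimal probability of $D\ge t$.

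\begin{corollary}
Given rationals $p\in(0,1]$ and $\beta>0$ as part of the binary input, one can compute in time polynomial in the input length, $1/\eps$ and $\log(1/\delta)$ a threshold $\hat t$ with
\[
\hat t\ge\sup\{t:U(t)\ge p\}-\beta\qquad\text{and}\qquad U(\hat t)\ge p-\eps\min\{p,1-p\}-\delta .
\]
\end{corollary}

\begin{proof}
Initial wealth $x$ corresponds to the threshold $B-2Bx$. Let $K\ge1$ be least such that $h=2^{1-K}$ satisfies $4Bh\le\beta$. Apply Lemma~\ref{lem:halve} $K$ times with $\eta=\eps/(6K)$ to get a $(\psi,h)$-approximation $F$. Let $z=\inf\{x:F(s_0,x)\ge p\}$, and return $\hat t=B-2B(z+h)$.

We have $V^+(s_0,z-h)\le F(s_0,z)<p$, which gives the first inequality. We also have $p\le F(s_0,z+h)\le\psi(U(\hat t))$. Since $(1+\eta)^{2K}\le e^{\eps/3}\le1+\eps/2$, the second inequality follows from Lemma~\ref{lem:error} with $\eps/2$ in place of $\eps$.
\end{proof}

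\section{The Algorithm for Constructing a Strategy}\label{sec:strategy}

Playing greedily with respect to approximate values is not enough, since the errors may add up over exponentially many steps. Instead, we carry strategies along with the staircases.

\begin{definition}[realized approximation]
A $(\psi,h)$-approximation $F$ is \emph{realized} if, for every state $s$ and every step $J$ of $F(s,\cdot)$, we have stored a strategy $\sigma$ such that $F(s,x)\le\psi(W_\sigma(s,x))$ for all $x\in J$.
\end{definition}

The initial staircase $V_0$ is realized by any fixed memoryless strategy. A step of a sparsified staircase is a union of old steps. By monotonicity, the strategy of the leftmost of these works for the whole union, with error map $\phi_\eta\circ\psi$. So sparsification preserves the property, and the main task is to preserve it when the gap is halved.

\subsection{Extending the algorithm of Section~\ref{sec:halve}}

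We use the notation of Section~\ref{sec:halve} and assume that $F$ is realized. Fix $(s^*,z)\in R$ with $z\in\gamma\Z$. An optimal dual solution of its linear program gives polynomially many constraints $(s_i,x_i,\alpha_i)$ of the form~\eqref{eq:lp}, with rational multipliers $\omega_i>0$. After dropping the nonnegative terms that come from the bounds $|c_{C,k}|\le2$, duality says that every candidate function $u$, feasible or not, satisfies
\begin{equation}\label{eq:dual}
u(s^*,z)\ge\opt(s^*,z)+\sum_i\omega_i\big(u(s_i,x_i)-P_{\alpha_i}u(x_i)+2\tau\big).
\end{equation}

Let $q$ be the product of the denominators of $\gamma$, of all $x_i$, and of all $f_o(x_i)$ with $o\in\alpha_i$. It has polynomial length. Let $\Lambda=q^{-1}\Z$, let $\xi'$ be $\xi$ rounded up to $\Lambda$, and put $\kappa(c)=\Pr[\xi'=c]$. Then $0\le\xi'\le\gamma$. The Irwin--Hall formula
\[
\Pr[\xi\le wy]=\frac1{d!}\sum_{k=0}^d(-1)^k\binom dk\max\{y-k,0\}^d
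\]
lets us evaluate $\kappa$ exactly, and sample $\xi'$ by bisection, in polynomial time.

\paragraph{The strategy.}
The strategy $\sigma$ keeps a register $e\in\Lambda$, which serves as a lower bound on the wealth. Initially $e=z+\xi'$. In state $s$ it acts as follows.
\begin{enumerate}
\item Among the indices $i$ with $s_i=s$, choose one with probability proportional to $\omega_i\kappa(e-x_i)$. If all these weights are zero, or if $\alpha_i=\bot$, \emph{give up} and play a fixed memoryless strategy forever.
\item Play $\alpha_i$ and observe the outcome $o$.
\item If $(s_o,f_o(x_i))\in R$, set $e\gets f_o(x_i)+(e-x_i)$ and continue. Otherwise \emph{hand over} to the strategy that $F$ stores for $(s_o,f_o(x_i))$.
\end{enumerate}

\begin{lemma}\label{lem:dual}
$\opt(s^*,z)\le\psi(W_\sigma(s^*,z+\gamma))+\tau$.
\end{lemma}

\begin{proof}
Define the \emph{score} of a play to be $F(s_o,f_o(x_i))$ if it hands over at $(s_o,f_o(x_i))$, and $0$ if it never hands over. We bound the expected score from above and from below.

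Start with wealth $z+\gamma$. We claim that whenever Step~1 is executed, the wealth $x$ satisfies $x\ge e\ge0$. This holds initially. If $i$ is chosen, then $0\le e-x_i\le\gamma$, and the next wealth is
\[
f_o(x)\ge f_o(e)\ge f_o(x_i)+(e-x_i)\ge f_o(x_i).
\]
If the strategy continues then $f_o(x_i)\ge0$, which proves the claim.

So all wealths before a handover are nonnegative, and the wealth at the handover is at least $f_o(x_i)$. The conditional probability $Z$ of winning, given the history up to the handover, is then either $1$ or at least $W_{\sigma'}(s_o,f_o(x_i))$, where $\sigma'$ is the stored strategy. Put $Z=0$ if there is no handover. Since $F$ is realized, the score is at most $\psi(Z)$. By Jensen's inequality, the expected score is at most $\psi(W_\sigma(s^*,z+\gamma))$.

For the lower bound, let $g(s,e)\in[0,1]$ be the expected score from state $s$ with register $e\in\Lambda$. It does not depend on the wealth. Extend $g$ to real arguments by rounding them up to $\Lambda$, and let $\hat g(s,x)=\E\,g(s,x+\xi)$. For $x\in\Lambda$ this equals $\sum_c\kappa(c)g(s,x+c)$. In particular, the expected score of $\sigma$ is $\hat g(s^*,z)$.

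Let $g_{i,o}(c)$ be $g(s_o,f_o(x_i)+c)$ if $(s_o,f_o(x_i))\in R$, and $F(s_o,f_o(x_i))$ otherwise. Conditioning on one step of the strategy gives, for all $s\in S$ and $e\in\Lambda$,
\[
\sum_{i:\,s_i=s}\omega_i\kappa(e-x_i)\,g(s,e)=\sum_{i:\,s_i=s}\omega_i\kappa(e-x_i)\sum_{o\in\alpha_i}p_o\,g_{i,o}(e-x_i).
\]
Let $\tilde u$ be equal to $\hat g$ on $R$ and to $F$ outside $R$. Summing the last identity over $s$ and $e$ yields
\[
\sum_i\omega_i\,\tilde u(s_i,x_i)=\sum_i\omega_i\,P_{\alpha_i}\tilde u(x_i).
\]
By Lemma~\ref{lem:smooth} there is a candidate function $u$ with $|u-\tilde u|\le\tau$ everywhere. For this $u$ the sum in~\eqref{eq:dual} is nonnegative. Hence the expected score is $\hat g(s^*,z)\ge u(s^*,z)-\tau\ge\opt(s^*,z)-\tau$.
\end{proof}

For every $s$ and every $z\in\gamma\Z$ we now have a strategy $\sigma_{s,z}$ with
\[
v(s,z)\le\phi\big(\psi(W_{\sigma_{s,z}}(s,z+\gamma))\big).
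\]
Inside $R$ it is the strategy of Lemma~\ref{lem:dual}, by the same calculation as for~\eqref{eq:v}. Outside $R$ it is the strategy stored by $F$.

Consider a step of $G(s,\cdot)$ with a finite left endpoint $z'<1$. Its value is $v(s,z)$ for some $z$ with $z+\gamma\le z'$, and we store $\sigma_{s,z}$ for it. By monotonicity this strategy works on the whole step. The only other steps are the one of value $0$ and possibly $(1,\infty)$, where any strategy works. So $G$ is realized, and so is the output of the algorithm of Section~\ref{sec:halve}.

\subsection{Extending the algorithm of Section~\ref{sec:exact}}

The staircase $F$ of Step~1 is now realized. The final strategy plays an optimal memoryless strategy of the finite MDP while the configuration is in $X$. At the first non-critical configuration, which may be the initial one, it hands over to the strategy stored by $F$.

\paragraph{Correctness.}
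Let $W$ be the probability that this strategy succeeds. Let $Z$ be the winning probability of the stored strategy at the handover, or $\theta$ if there is no handover. Then $\E Z\le W$, and the payoff is at most $\psi(Z)$. As in Section~\ref{sec:exact}, this gives $U\le\hat U\le\psi(W)$. By Lemma~\ref{lem:error}, $W\ge U-2\eps\mu(U)$. Running the algorithm with $\eps/2$ in place of $\eps$ gives the bound of Theorem~\ref{thm:strategy}.

\paragraph{Time and space complexity.}
Each of the $K$ rounds creates at most $8nm_\eta$ strategies. Each strategy is described by its dual solution, the parameters of its round, and the preceding staircase, whose steps point to strategies of earlier rounds. The whole description is computed in deterministic polynomial time.

A handover is never undone. During play it is therefore enough to remember either an element of $X$, or the name of the current strategy and its register $e\in\Lambda\cap[0,1+\gamma]$. This takes polynomially many bits, and each move takes polynomial time. This proves Theorem~\ref{thm:strategy}.

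\begin{thebibliography}{99}

\bibitem{BK} C.~Baier and J.-P.~Katoen. \emph{Principles of Model Checking}. MIT Press, 2008.

\bibitem{BGRRV} N.~Bertrand, P.~Ghorpade, S.~Rajasekaran, S.~Rubin, and M.~Y.~Vardi. The stochastic target discounted-sum problem. arXiv:2609.03670, 2026.

\bibitem{BHO} U.~Boker, T.~A.~Henzinger, and J.~Otop. The target discounted-sum problem. In \emph{LICS}, pages 750--761, 2015.

\bibitem{BCFNS} T.~Br\'azdil, T.~Chen, V.~Forejt, P.~Novotn\'y, and A.~Simaitis. Solvency Markov decision processes with interest. In \emph{FSTTCS}, pages 487--499, 2013.

\bibitem{CS} K.-J.~Chung and M.~J.~Sobel. Discounted MDP's: distribution functions and exponential utility maximization. \emph{SIAM J. Control Optim.}, 25, 1987.

\bibitem{FV} D.~P.~de~Farias and B.~Van~Roy. The linear programming approach to approximate dynamic programming. \emph{Oper. Res.}, 51, 2003.

\bibitem{GMW} P.~Gawrychowski, L.~Markin, and O.~Weimann. A faster FPTAS for \#Knapsack. In \emph{ICALP}, 2018.

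\bibitem{GLS} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

\bibitem{HKLOS} N.~Halman, D.~Klabjan, C.-L.~Li, J.~Orlin, and D.~Simchi-Levi. Fully polynomial time approximation schemes for stochastic dynamic programs. \emph{SIAM J. Discrete Math.}, 28, 2014.

\bibitem{HKMOS} N.~Halman, D.~Klabjan, M.~Mostagir, J.~Orlin, and D.~Simchi-Levi. A fully polynomial-time approximation scheme for single-item stochastic inventory control with discrete demand. \emph{Math. Oper. Res.}, 34, 2009.

\bibitem{Krylov} N.~V.~Krylov. On the rate of convergence of finite-difference approximations for Bellman's equations with variable coefficients. \emph{Probab. Theory Related Fields}, 117, 2000.

\bibitem{RRS} M.~Randour, J.-F.~Raskin, and O.~Sankur. Percentile queries in multi-dimensional Markov decision processes. \emph{Formal Methods Syst. Des.}, 50, 2017.

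\bibitem{SS} P.~J.~Schweitzer and A.~Seidmann. Generalized polynomial approximations in Markovian decision processes. \emph{J. Math. Anal. Appl.}, 110, 1985.

\bibitem{White} D.~J.~White. Minimizing a threshold probability in discounted Markov decision processes. \emph{J. Math. Anal. Appl.}, 173, 1993.

\bibitem{WL} C.~Wu and Y.~Lin. Minimizing risk models in Markov decision processes with policies depending on target values. \emph{J. Math. Anal. Appl.}, 231, 1999.

\bibitem{XM} H.~Xu and S.~Mannor. Probabilistic goal Markov decision processes. In \emph{IJCAI}, 2011.

\end{thebibliography}

\end{document}
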